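\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\L{{\mathcal L}}
\def\dL{{\mathfrak L}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
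\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PT}{PT}
\newcommand\dRip[1]{\langle #1\rangle^{\rm dR}}
\newcommand\Bip[1]{\langle #1\rangle_B}

\begin{document}
\title{Tropical varieties and amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam proved that the twisted de Rham and Betti intersection forms of a hyperplane arrangement complement are continuous and discrete Laplace transforms over the Bergman fan, and asked for a version valid for all very affine varieties. We solve this problem. For any smooth very affine variety, and for any resolution of a singular one, both forms are Laplace transforms of canonical densities carried by the tropical variety. This holds for arbitrary classes and at every parameter where regularization exists. For two real chambers, the weight of a lattice point is a signed Euler characteristic of a smooth model of the initial degeneration. For invariant forms on the torus, the density is given by the tropical multiplicities. An example shows that in general the weighted fan alone does not determine the forms.

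As an application, we express every Parke--Taylor partial amplitude of Cachazo--Early--Guevara--Mizera, with its sign, as the Laplace transform of an intersection of two positive tropical Grassmannians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f_1,\ldots,f_n$ be invertible functions on a smooth variety $U$. Integrals of the multivalued function $\prod_j f_j^{a_j}$ are pairings between a twisted cohomology group and a twisted homology group of $U$. Cho and Matsumoto \cite{CM} put an intersection form on the first group, and Kita and Yoshida \cite{KY} put one on the second. Together these forms govern the quadratic relations among the integrals. For $U=M_{0,n}$, Mizera \cite{Miz,MizKLT} identified them with biadjoint scalar amplitudes and with the inverse of the KLT kernel, and Frost \cite{Fro} wrote the latter as a sum over lattice points.

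Lam \cite[Theorems 2.2 and 2.4]{Lam} found the general pattern for hyperplane arrangements. The de Rham pairing of the canonical forms of two chambers is a signed Laplace transform of part of the Bergman fan, and the Betti pairing of the chambers is a discrete version of the same transform. Eberhardt and Mautner \cite{EM} have since used his results to prove his determinant conjecture for real arrangements. Lam asked for an extension of his theorem to arbitrary very affine varieties, with the tropicalization in place of the Bergman fan \cite[Problem 2.6]{Lam}; see also \cite[Section 6]{LamModuli}.

Beyond arrangements, the closest results we know concern logarithmic forms. Matsubara-Heo \cite{MH}, extending work of Matsumoto \cite{Mat}, writes their pairing as a sum over the vertices of a normal crossing compactification. For a positively parametrized variety he also identifies the self-pairing of the canonical form with the polytope volume of Arkani-Hamed, He and Lam \cite{AHL}.

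Three features of arrangements are lost in general. Logarithmic forms and real chambers need not span the twisted (co)homology. Chambers need not be contractible, and they can touch themselves at infinity. Finally, initial degenerations can be singular, and then the map from the boundary complex of a compactification to the tropical variety can collapse cones. This last phenomenon produces higher order poles, even for canonical forms of chambers.

In this paper we solve Lam's problem without assuming any of these features. Our main tool is a closed product formula for the regularization map, which has the same shape in the de Rham and Betti settings. Near any point of the compactification, the denominators in this formula come from a single cone. Expanding them along that cone gives a density on the tropical variety, and we show that this density is independent of all choices. We then compute it for real chambers and for logarithmic forms. The last part treats configuration spaces of points in projective space, which Lam singled out when he posed the problem.

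\section{Main results}
Let $T$ be a complex torus with character lattice $\Lambda$ and cocharacter lattice $N$, and let $V\subset T$ be an irreducible closed subvariety of dimension $d\ge1$. Fix a projective birational morphism $f:U\to V$ with $U$ smooth, taking $U=V$ if $V$ is smooth. We write $\Trop(U)\subset N_\R$ for the tropicalization of $V$. We give it a sufficiently fine fan structure, and write $m_\sigma$ for the multiplicity of a maximal cone $\sigma$; see \cite{MS}.

By a \emph{compactification} we mean a smooth projective variety $X\supset U$ whose boundary $D=\bigcup_{e\in E}D_e$ is a simple normal crossing divisor. The orders of vanishing of characters along $D_e$ define a vector $v_e\in N$. A \emph{vertex} is a point that lies on $d$ of the divisors $D_e$.

\subsection{Twisted intersection forms}
For $\a\in\Lambda_\C$ and $v\in N$ put
$$
a_v:=\langle\a,v\rangle,\qquad \b^v:=\exp(-\pi i a_v).
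$$
Let $R$ be the ring of polynomials in $\a$, and let $S=\C[N]$ be the span of the $\b^v$. Put $\varphi=f^{\a}$ and $\nabla_\a=d+\dlog\varphi\,\wedge$. The branches of $\varphi^{-1}$ span the local system $L_\a$ of flat sections, whose monodromy around $D_e$ is $\b^{2v_e}$.

Call $\a$ \emph{regular} if $H^\bullet_c(U,L_\a)\to H^\bullet(U,L_\a)$ is an isomorphism. We write $\reg$ for its inverse and for the Poincar\'e dual map on locally finite homology. It is standard that $\a$ is regular if
\begin{equation}\label{eq:nonres}
a_{v_e}\notin\Z\quad\text{for all }e\in E;
\end{equation}
see the proof of \cite[Theorem 12.3]{Lam}. For regular $\a$, the two intersection forms are
\begin{align*}
\dRip{\theta,\eta}&:=\frac1{(2\pi i)^d}\int_U\reg(\theta)\wedge\eta, &&\theta\in H^d(U,L_\a),\ \eta\in H^d(U,L_{-\a}),\\
\Bip{\gamma,\zeta}&:=(-1)^d\,\reg(\gamma)\cdot\zeta, &&\gamma\in H^{\rm lf}_d(U,L_\a),\ \zeta\in H^{\rm lf}_d(U,L_{-\a}).
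\end{align*}
Throughout, $U$ is oriented by $dx_1\cdots dx_d\,dy_1\cdots dy_d$, where $z_j=x_j+iy_j$ are holomorphic coordinates. This choice makes our signs agree with the combinatorial forms of \cite{Lam}.

To regard the forms as functions of $\a$, we need classes that vary with $\a$. An \emph{admissible cocycle} is a $\nabla_{\pm\a}$-closed $d$-form, polynomial in $\a$, that becomes $C^\infty$ on some compactification after multiplication by a power of a local equation of $D$. Every algebraic $d$-form on $U$ is admissible. An \emph{admissible cycle} is a locally finite $d$-cycle whose simplices are loaded with branches of $\varphi^{\mp1}$ times elements of $S$. Admissible classes span all four groups above. This holds for every $\a$ when $V$ is smooth, and for generic $\a$ in general (Lemma~\ref{lem:span}).

\subsection{Laplace transforms of the tropical variety}
In Section~\ref{sec:Laplace} we define \emph{conical distributions} $\mu$ on $N_\R$ and \emph{conical functions} $c$ on $N$. We call both \emph{densities}. Their Laplace transforms
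$$
\L(\mu)=\int e^{-\langle\a,x\rangle}\,d\mu(x),\qquad \dL(c)=\sum_{v\in N}c(v)\,\b^v
$$
are evaluated one cone at a time, as in \cite{Lam}, and are rational functions of $\a$ and $\b$ respectively.

\begin{theorem}\label{thm:main}
Let $\theta,\eta$ be admissible cocycles and let $\gamma,\zeta$ be admissible cycles. Formula \eqref{eq:densities} defines a conical distribution $\mu_{\theta,\eta}$ supported on $\Trop(U)$, and a conical function $c_{\gamma,\zeta}$ supported on finitely many translates of $\Trop(U)$, such that
$$
\dRip{\theta,\eta}=\L(\mu_{\theta,\eta}),\qquad \Bip{\gamma,\zeta}=(-1)^d\,\dL(c_{\gamma,\zeta})
$$
at every regular $\a$. The densities are bilinear, and they depend only on the (co)homology classes of their arguments over $R$ and $S$ respectively. In particular, they do not depend on the compactification.
\end{theorem}

Translates appear because multiplying $\gamma$ by $\b^v$ translates $c_{\gamma,\zeta}$ by $v$. The densities carry more information than the forms. For example, if $U=\C^*$ and $\theta=\eta=\dlog z$, then $\mu_{\theta,\eta}$ is Lebesgue measure on $\R$, whose Laplace transform is zero.

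\begin{remark}
For singular $V$, Poincar\'e duality holds for intersection (co)homology, and Theorem~\ref{thm:main} computes the resulting forms as well. Indeed, the decomposition theorem \cite{BBD} gives a split inclusion $\iota:IC_V\to Rf_*\C[d]$ that is the identity on a dense open set. Since ${\rm End}(IC_V)=\C$, composing $\iota$ with its Verdier dual gives the identity. So the twisted intersection (co)homology of $V$ embeds isometrically in the twisted (co)homology of $U$. The forms on $V$ are intrinsic, but we do not claim that the densities obtained in this way are independent of $f$ and $\iota$.
\end{remark}

\subsection{Betti homology intersection form}\label{ssec:Betti}
Suppose that $V$, $U$ and $f$ are defined over $\R$, with $T$ split. A \emph{chamber} is an oriented connected component $P$ of $U(\R)$. Loaded with $|f|^{\mp\a}$, it is an admissible cycle. For $v\in N$, let $\Arc_v$ be the set of points $u\in U(\R(\!(t)\!))$ with $\val f(u)=v$.

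\begin{definition}\label{def:model}
A \emph{smooth model of $U$ at $v$} consists of a real variety $Z$, possibly disconnected or empty, a smooth morphism $t:Z\to\mathbb A^1$ with special fiber $Z_0=t^{-1}(0)$, and a morphism $g:Z\setminus Z_0\to U$. We require that $(g,t)$ be \'etale, and that $g$ map the formal sections ${\rm Spec}\,\R[[t]]\to Z$ of $t$ bijectively onto $\Arc_v$.

Let $z\in Z_0(\R)$, and orient the real fibers of $t$ near $z$. The real points near $z$ with $t>0$ map into a single component of $U(\R)$. Put $P^+(z)=0$ if this component is not $P$. Otherwise put $P^+(z)=1$ or $-1$, according as $g$ preserves or reverses the orientation of the fibers. Define $P^-(z)$ in the same way using $t<0$. The product $\sgn_{P,Q}(z):=P^+(z)Q^-(z)$ is independent of the local orientation and is locally constant. The \emph{real multiplicity} of $v$ is
$$
\chi_v(P,Q):=\sum_{F\in\pi_0(Z_0(\R))}\sgn_{P,Q}(F)\,\chi(F).
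$$
\end{definition}

A smooth model is a weak N\'eron model, and $\chi_v(P,Q)$ is an oriented real analogue of the motivic Serre invariant of Loeser and Sebag \cite{LS}. It measures the arcs of valuation $v$ that pass from $Q$ to $P$.

\begin{theorem}\label{thm:Betti}
Smooth models exist, and $\chi_v(P,Q)$ does not depend on the model. It is symmetric in $P$ and $Q$, and it vanishes for $v\notin\Trop(U)$. We have $c_{P,Q}(v)=\chi_v(P,Q)$ for all $v$, and therefore
$$
\Bip{P,Q}=(-1)^d\sum_{v\in\Trop(U)\cap N}\chi_v(P,Q)\,\b^v .
$$
\end{theorem}

The statement resembles the trace formula of Nicaise and Sebag \cite{NS}, with an intersection number in place of a Lefschetz number. Generating functions built from real arcs also appear in the work of Koike and Parusi\'nski \cite{KP}.

Suppose that $U=V$ and that the initial degeneration $\init_vU$ is smooth. Then the Gr\"obner degeneration, which is the closure of $\{(y,t)\mid t^vy\in U\}$ in $T\times\mathbb A^1$, is a smooth model with $Z_0=\init_vU$. Let $\init_vP$ be the union of the components of $(\init_vU)(\R)$ that deform into $P$ for $t>0$.

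\begin{corollary}
If $U=V$ and all initial degenerations of $U$ are smooth, then
$$
\Bip{P,P}=(-1)^d\sum_{v\in\Trop(U)\cap N}\chi(\init_vP)\,\b^{2v}.
$$
\end{corollary}
\begin{proof}
Since $P$ lies in one orthant of $T(\R)$, only points of $2N$ contribute. At $2v$, the fibers over $t$ and $-t$ coincide and have the same map to $U$. So $\sgn_{P,P}$ is the indicator function of $\init_vP$.
\end{proof}

For a real arrangement, each nonempty $\init_vU$ is again an arrangement complement, so its chambers are contractible and are determined by their sign vectors. Thus $\chi_v(P,Q)=\pm1$ if $v$ lies in the Bergman fan of $P$ and $Q$ has sign vector $(-1)^vP$, and $\chi_v(P,Q)=0$ otherwise. Sorting the terms by the class of $v$ modulo $2N$ gives the Betti formula of \cite[Theorems 2.2 and 2.4]{Lam}.

\subsection{De Rham cohomology intersection form}
Let $p$ be a vertex, and choose coordinates at $p$ with $D=\{z_1\cdots z_d=0\}$. Let $v_1,\ldots,v_d$ be the corresponding vectors $v_e$, which need not be independent. Let $\nu_p$ be the image of Lebesgue measure on $\R_{\ge0}^d$ under $s\mapsto\sum s_jv_j$. For a logarithmic $d$-form $\theta$, let $\Res_p\theta$ be the coefficient of $\dlog z_1\wedge\cdots\wedge\dlog z_d$ at $p$.

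Each $\alpha\in\bigwedge^d\Lambda_\C$ gives an invariant $d$-form on $T$. Its pullback $\Omega_\alpha$ to $U$ is logarithmic. For a maximal cone $\sigma$, let $\vol_\sigma$ be Lebesgue measure on $\sigma$ normalized by the lattice $N_\sigma=N\cap\R\sigma$, and put $\L(\sigma):=\L(\vol_\sigma)$. Let $\alpha(\sigma)$ be the value of $\alpha$ on a fixed generator of $\bigwedge^dN_\sigma$.

For a chamber $P$, let $\partial_pP$ be the intersection number of $P$ with a small torus $\{|z_j|=\varepsilon\}$ around $p$. We call a logarithmic form $\Omega_P$ a \emph{canonical form} of $P$ if $\Res_p\Omega_P=\partial_pP$ at every vertex. This is the corner residue property of Brown and Dupont \cite{BD}, and it holds for the usual canonical form of a polytope.

\begin{theorem}\label{thm:dR}\
\begin{enumerate}
\item If $\theta$ and $\eta$ are logarithmic, then $\mu_{\theta,\eta}=\sum_p\Res_p(\theta)\Res_p(\eta)\,\nu_p$.
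\item We have $\mu_{\Omega_\alpha,\Omega_\beta}=\sum_\sigma m_\sigma\,\alpha(\sigma)\beta(\sigma)\vol_\sigma$, and therefore
$$
\dRip{\Omega_\alpha,\Omega_\beta}=\sum_{\sigma}m_\sigma\,\alpha(\sigma)\beta(\sigma)\,\L(\sigma).
$$
\item Every chamber has a canonical form. For any choice of canonical forms, we have
$$
\mu_{\Omega_P,\Omega_Q}=\lim_{h\to0^+}h^d\sum_{v\in N}\chi_v(P,Q)\,\delta_{hv/2}
$$
when both sides are tested against continuous functions with compact support.
\end{enumerate}
\end{theorem}

The Laplace transform of (1) is the residue formula of \cite{Mat,MH}. What (1) adds is the identification of the density, and Proposition~\ref{prop:vertex} extends it to forms with poles of any order. For arrangements the forms $\Omega_\alpha$ include all canonical forms and $m_\sigma=1$, so (2) specializes to Lam's de Rham formula.

The next example shows that some information beyond the weighted fan is necessary.

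\begin{example}\label{ex:teardrop}
Let $0\le\epsilon<4/27$ and $g_\epsilon=x^2(1-x)-y^2-\epsilon$. Let $U_\epsilon\subset\C^2$ be the set where $g_\epsilon$, $x+2$ and $y+2$ are nonzero. These three functions embed $U_\epsilon$ as a hypersurface in $(\C^*)^3$. Its Newton polytope does not depend on $\epsilon$, so neither does the weighted fan $\Trop(U_\epsilon)$. For every $\epsilon$, the chamber $P_\epsilon=\{x>0,\ g_\epsilon>0\}$ is an open disk whose tropicalization is the ray through $v=(1,0,0)$. Put $q=\b^{2v}$.

For $\epsilon>0$ the boundary of $P_\epsilon$ is a smooth oval, of Euler characteristic zero. Formula \eqref{eq:chi} and Theorems~\ref{thm:Betti} and~\ref{thm:dR} give
$$
\Bip{P_\epsilon,P_\epsilon}=1,\qquad \dRip{\Omega_{P_\epsilon},\Omega_{P_\epsilon}}=0.
$$
The chamber $P_0$ is the teardrop of \cite{ABL}. Blowing up the node turns it into a bigon whose sides have vectors $v$ and $2v$. Hence
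$$
\Bip{P_0,P_0}=1+\frac q{1-q}+\frac{q^2}{1-q^2}+\frac{2q^3}{(1-q)(1-q^2)}=1+\sum_{m\ge1}m\,q^m,\qquad
\dRip{\Omega_{P_0},\Omega_{P_0}}=\frac1{a_v^2}.
$$
The real multiplicities are unbounded, and the de Rham density is the measure $s\,ds$ on a ray of a two-dimensional fan. The double pole shows that the pairing is not a linear combination of the functions $\L(\sigma)$.
\end{example}

\subsection{Scattering amplitudes}
Let $X(k,n)$ be the configuration space of $n$ points in general position in $\mathbb P^{k-1}$, where $2\le k\le n-2$. An ordering $w\in S_n$ determines a Parke--Taylor factor $\PT_w$, a positive chamber $P_w$, and a copy $\Sigma_w\subset\Trop(X(k,n))$ of the positive tropical Grassmannian. Cachazo, Early, Guevara and Mizera \cite{CEGM} define a partial amplitude $m(w|w')$ as a sum over solutions of the scattering equations; see Section~\ref{sec:CEGM}.

\begin{theorem}\label{thm:CEGM}
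For all $k,n$ and all $w,w'\in S_n$, we have
$$
m(w|w')=\epsilon(w,w')\sum_{\sigma\subset\Sigma_w\cap\Sigma_{w'}}\L(\sigma),
$$
where $\sigma$ runs over maximal cones of $\Trop(X(k,n))$ and $\epsilon(w,w')$ is the sign of $\PT_{w'}/\PT_w$ on $P_w$.
\end{theorem}

A formula of this kind was found for $(k,n)=(3,6)$ in \cite{CEGM} and tested further in \cite{CEZ}. It is stated in \cite[Section 2]{Ear}, where the question of the sign is raised. The case $k=2$ is classical, and the case $w=w'$ follows from \cite{AHL}. We know of no earlier proof in general.

\part{Combinatorics}

\section{Laplace transforms}\label{sec:Laplace}
Let $C\subset N_\R$ be a pointed rational polyhedral cone. Let $R_C$ be obtained from $R$ by inverting $a_v+m$ for all nonzero $v\in C\cap N$ and all $m\in\Z$. Let $S_C$ be obtained from $S$ by inverting $1-\b^v$ for the same $v$.

The distributions supported in $C$ form a ring under convolution, and $a_v\mapsto\partial_v\delta_0$ defines a homomorphism from $R$ to this ring. For nonzero $v\in C$, the image of $a_v+m$ is invertible. Its inverse is the image of the measure $e^{-ms}ds$ on $\R_{\ge0}$ under $s\mapsto sv$. So the homomorphism extends to $R_C$.

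Similarly, the functions on $N$ supported on finitely many translates of $C$ form a ring under convolution, and $\b^v\mapsto\delta_v$ extends to $S_C$ by geometric series. We call both homomorphisms \emph{expansion along $C$} and denote them by $\ex_C$. They are linear over $R$ and $S$ respectively. If $C'\subset C$, then $\ex_C$ restricts to $\ex_{C'}$.

\begin{definition}
A \emph{conical distribution} is a finite sum $\sum_j\ex_{C_j}(r_j)$ with $r_j\in R_{C_j}$. A \emph{conical function} is such a sum with $r_j\in S_{C_j}$. In both cases its Laplace transform, denoted $\L$ or $\dL$, is $\sum_jr_j$.
\end{definition}

Each summand has a convergent Laplace integral or series on some open set of parameters, with value $r_j$. The next lemma is a version of the Lawrence--Khovanskii--Pukhlikov valuation property; see \cite[Chapter VIII]{Bar}.

\begin{lemma}
The transforms $\L$ and $\dL$ are well defined, and they are linear over $R$ and $S$ respectively.
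\end{lemma}
\begin{proof}
Suppose that $\sum_j\ex_{C_j}(r_j)=0$, and let $r$ be a common denominator of the $r_j$. Multiplying by $r$ gives $\ex_{\{0\}}(\sum_jrr_j)=0$. Since $\ex_{\{0\}}$ is injective, $\sum_jr_j=0$. Linearity is clear.
\end{proof}

\section{Tropical varieties and multiplicities}
\subsection{Boundary cones}
For $I\subset E$ let $D_I=\bigcap_{e\in I}D_e$, and let $D_I^\circ$ be the part of $D_I$ that lies on no other component of $D$. Thus $D_\emptyset^\circ=U$. \emph{Boundary coordinates} at a point of $D_I^\circ$ are holomorphic coordinates centered there in which $D=\{z_1\cdots z_l=0\}$, where $l=|I|$. Put
$$
\Delta:=\{I\mid D_I\ne\emptyset\},\qquad \K:=\{k\in\Z_{\ge0}^E\mid\supp k\in\Delta\},\qquad v(k):=\sum_ek_ev_e .
$$
For $I\in\Delta$, let $C_I$ be the cone generated by the $v_e$ with $e\in I$. We write $C_p$ for the cone of a vertex $p$. The following is the geometric tropicalization of Hacking, Keel and Tevelev \cite{HKT}.

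\begin{lemma}\label{lem:cones}
For each $I\in\Delta$, some linear functional is positive on all $v_e$ with $e\in I$. In particular $C_I$ is pointed, and the map $k\mapsto v(k)$ on $\K$ has finite fibers. We have $\Trop(U)=\bigcup_{I\in\Delta}C_I$.
\end{lemma}
\begin{proof}
A point $u\in U(\C(\!(t)\!))$ extends to an arc in $X$. Its orders of contact with the $D_e$ form a vector $k\in\K$, every $k\in\K$ occurs, and $\val f(u)=v(k)$. If $v(k)=0$, then $f(u)\in T(\C[[t]])$. Since $f$ is proper, this gives $u\in U(\C[[t]])$ and $k=0$. So $0$ is not in the convex hull of $\{v_e\mid e\in I\}$, which proves the first claim. The rational points of $\Trop(U)$ are the valuations of the Puiseux points of $V$, and all of these points lift to $U$. This proves the last claim.
\end{proof}

\subsection{Tropical multiplicities}
If the vectors $v_1,\ldots,v_d$ at a vertex $p$ are independent, let $\ind(p)$ be the index of the lattice they generate in its saturation. Call a point in the interior of a maximal cone \emph{generic} if it lies in no $C_I$ of dimension less than $d$. For smooth $V$ the next formula is due to Cueto \cite{Cue}, building on \cite{ST}. We include a proof that allows singular $V$.

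\begin{lemma}\label{lem:mult}
If $x$ is a generic lattice point of a maximal cone $\sigma$, then $m_\sigma=\sum_{p\,:\,x\in C_p}\ind(p)$.
\end{lemma}
\begin{proof}
Choose characters $y=(y_1,\ldots,y_d)$ that identify $N_\sigma$ with $\Z^d$. For general $c\in(\C^*)^d$, we count the Puiseux points of $U$ with valuation $x$ and $y=c\,t^{y(x)}$. Because $c$ is general, these points lie where $f$ is an isomorphism and $y$ is \'etale.

As a cycle, $\init_xV$ is a sum of $m_\sigma$ cosets of the torus $N_\sigma\otimes\C^*$, and $y$ is an isomorphism on each of them. The Gr\"obner degeneration is flat, so conservation of number gives $m_\sigma$ points.

On the other hand, since $x$ is generic, each of our points tends to a vertex $p$ with $x$ in the interior of $C_p$. Such a cone $C_p$ spans $\R\sigma$. After multiplying the boundary coordinates at $p$ by units, $y$ becomes a monomial map whose exponent matrix has determinant $\pm\ind(p)$. So exactly $\ind(p)$ of the points tend to $p$.
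\end{proof}

\subsection{Real multiplicities}\label{ssec:real}
In the setting of Section~\ref{ssec:Betti}, choose $X$ over $\R$ so that the $\R$-irreducible components of $D$ are smooth. Then every $D_e$ with a real point is real. At $q\in D_I^\circ(\R)$, choose real boundary coordinates and put
$$
\Theta:=\dlog z_1\wedge\cdots\wedge\dlog z_l\wedge dz_{l+1}\wedge\cdots\wedge dz_d .
$$
Near $q$, the set $U(\R)$ is a union of orthants indexed by $o\in\{\pm1\}^I$. Put $P(o)=0$ if the orthant $o$ is not contained in $P$. Otherwise let $P(o)$ be the sign of $\Theta$ on that orthant, relative to the orientation of $P$. For $k\in\K$ with support $I$, define
$$
W_k(q):=\sum_{o\in\{\pm1\}^I}P(o)\,Q((-1)^ko).
$$
This is independent of the coordinates, locally constant on $D_I^\circ(\R)$, and symmetric in $P$ and $Q$.

\begin{proposition}\label{prop:model}
A smooth model exists at every $v\in N$, and for every smooth model we have
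\begin{equation}\label{eq:chi}
\chi_v(P,Q)=\sum_{\substack{k\in\K\\ v(k)=v}}\ \sum_{F\in\pi_0(D^\circ_{\supp k}(\R))}W_k(F)\,\chi(F).
\end{equation}
\end{proposition}
\begin{proof}
Let $k\in\K$ have support $I$, and suppose that $D_I^\circ(\R)\neq\emptyset$. Let $s_e$ be the canonical section of $\mathcal O(D_e)$. Define $Z_k$ to be the variety of tuples $(x,t,(u_e)_{e\in I})$, where $x\in X\setminus\bigcup_{e\notin I}D_e$ and $u_e$ is a nonzero vector in the fiber of $\mathcal O(D_e)$ at $x$ with
$$
s_e(x)=t^{k_e}u_e .
$$
Put $g(x,t,u)=x$. The functions $u_1,\ldots,u_l,z_{l+1},\ldots,z_d,t$ are local coordinates, so $t$ is smooth. Where $t\ne0$, the map $(g,t)$ is an isomorphism onto $U\times\mathbb G_m$. The formal sections of $Z_k$ are exactly the real arcs with contact vector $k$. Hence the disjoint union of the $Z_k$ with $v(k)=v$ is a smooth model.

The real special fiber of $Z_k$ is an $(\R^*)^I$-bundle over $D_I^\circ(\R)$, so it is homotopy equivalent to a finite cover of that stratum. The form $g^*\Theta=\dlog u_1\wedge\cdots\wedge\dlog u_l\wedge dz_{l+1}\wedge\cdots\wedge dz_d$ orients the fibers of $t$. At a point where $u$ has signs $o$, we therefore have $P^+=P(o)$ and $Q^-=Q((-1)^ko)$. This proves \eqref{eq:chi} for this model.

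Now let $Z$ and $Z'$ be any two smooth models. Take the closure in $Z\times_{\mathbb A^1}Z'$ of their fiber product over $U\times\mathbb G_m$, and resolve its singularities without changing the part where $t\ne0$. By properness, the formal sections of the result are in bijection with $\Arc_v$. A formal section of $t$ on a smooth variety passes through a point where $dt\ne0$. So the locus $dt\neq0$ is a smooth model that maps to both $Z$ and $Z'$. We may therefore assume that there is a morphism of models $h:Z'\to Z$.

The relative Jacobian determinant of $h$ vanishes only on $Z'_0$. Near $Z'_0$ it is thus a unit times $t^j$, where $j$ is locally constant. It follows that
\begin{equation}\label{eq:signchange}
\sgn'_{P,Q}=(-1)^j\,\sgn_{P,Q}\circ\, h .
\end{equation}
We finish with the change of variables argument of Denef and Loeser \cite[Lemma 3.4]{DL}. Fix $n\ge2\max j$, and let $J_n$ and $J'_n$ be the spaces of real $n$-jets of formal sections of $Z$ and $Z'$. Since $h$ is bijective on formal sections, the induced map $J'_n\to J_n$ is surjective.

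Put $O=\R[[t]]$. Let $u$ be a formal section of $Z'$, and let $A$ be the Jacobian matrix of $h$ along $u$ in \'etale coordinates. Then $t^jA^{-1}$ has entries in $O$, and $2(n+1-j)\ge n+2$. For $w\in O^d$, Taylor's formula gives
$$
h(u+t^{n+1}A^{-1}w)=h(u)+t^{n+1}\bigl(w+t\,\psi(w)\bigr),
$$
where $\psi$ is a power series over $O$ that converges on $O^d$. By Hensel's lemma, $h$ maps $u+t^{n+1}A^{-1}O^d$ onto $h(u)+t^{n+1}O^d$. Since $h$ is injective on formal sections, the fiber of $J_n'\to J_n$ through the jet of $u$ is $t^{n+1}A^{-1}O^d/t^{n+1}O^d\cong\R^j$.

This fiber has compactly supported Euler characteristic $\chi_c=(-1)^j$. By \eqref{eq:signchange} and Fubini's theorem for semialgebraic maps,
$$
\int_{J_n'}\sgn'_{P,Q}\,d\chi_c=\int_{J_n}\sgn_{P,Q}\,d\chi_c .
$$
Finally, $J_n$ is an $\R^{nd}$-bundle over the $d$-manifold $Z_0(\R)$. So the right side is $(-1)^{(n+1)d}$ times the real multiplicity computed on $Z$. The same holds for $Z'$, and the two multiplicities agree.
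\end{proof}

\part{Geometry}

\section{Regularization}
We write $[\,\cdot\,,\cdot\,]$ for the anticommutator of two odd operators, and $\nabla$ for $\nabla_\a$.

\subsection{Regularization of forms}
For a divisor $G=\sum g_eD_e$, let $\A(G)$ be the space of global sections of the Dolbeault complex of $\Omega_X^\bullet(\log D)(G)$. In boundary coordinates, an element of $\A(G)$ is $\prod_{j\le l}z_j^{-g_j}$ times a $C^\infty$ combination of products of the forms
\begin{equation}\label{eq:frame}
\dlog z_1,\ldots,\dlog z_l,\quad dz_{l+1},\ldots,dz_d,\quad d\bar z_1,\ldots,d\bar z_d .
\end{equation}
Each $\A(G)$ is stable under $\nabla$, and the forms in $\A(-D)$ are smooth on $X$. An admissible cocycle lies in $\A(nD)\otimes R$ for some $X$ and some $n\ge0$. We suppress the coefficient ring from the notation.

An \emph{Euler field along $D_e$} is a smooth section $\xi_e$ of $T_X(-\log D)$ that has the form $z\partial_z+z\xi'$ near each point of $D_e$. Here $z$ is the boundary coordinate defining $D_e$, and $\xi'$ is a smooth section of $T_X(-\log D)$. This condition does not depend on the coordinates. So Euler fields exist, by a partition of unity. They can be supported in any neighborhood of $D_e$, and they can be taken equal to $z\partial_z$ near finitely many given points of $D_e$.

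\begin{lemma}\label{lem:Euler}
The operator $[\nabla,\iota_{\xi_e}]$ preserves $\A(G)$ and acts on $\A(G)/\A(G-D_e)$ as the scalar $a_{v_e}-g_e$.
\end{lemma}
\begin{proof}
Both $\nabla$ and $\iota_{\xi_e}$ preserve $\A(G)$. The second claim is local near $D_e$. Contraction with $z\xi'$ maps $\A(G)$ into $\A(G-D_e)$, so we may replace $\xi_e$ by $z\partial_z$. The operator is then the Lie derivative along $z\partial_z$ plus multiplication by $z\partial_z\log\varphi=a_{v_e}+O(z)$. The Lie derivative kills the forms \eqref{eq:frame}, and it sends $z^{-g_e}\phi$ to $-g_ez^{-g_e}\phi+z^{1-g_e}\partial_z\phi$.
\end{proof}

Fix $n\ge 0$ and an ordering of $E$, and define
\begin{equation}\label{eq:rhodR}
\rho:=\prod_{e\in E}\ \prod_{m=-n}^n\left(1-\frac{[\nabla,\iota_{\xi_e}]}{a_{v_e}+m}\right).
\end{equation}
Each factor commutes with $\nabla$ and is homotopic to the identity. Telescoping gives $\rho=1-[\nabla,H]$, where each term of $H$ is an operator $\iota_{\xi_e}/(a_{v_e}+m)$ composed with the factors to its right. In particular, $H$ preserves every $\A(G)$.

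\begin{proposition}\label{prop:regdR}
We have $\rho\,\A(nD)\subset\A(-(n+1)D)$. If $\theta,\eta\in\A(nD)$ are admissible cocycles and \eqref{eq:nonres} holds, then $\dRip{\theta,\eta}=(2\pi i)^{-d}\int_X\rho\theta\wedge\eta$.
\end{proposition}
\begin{proof}
The factors with a given $e$ commute with each other. Applying them in the order $m=-n,\ldots,n$ and using Lemma~\ref{lem:Euler} proves the first claim.

Under \eqref{eq:nonres}, the holomorphic complex $(\Omega_X^\bullet(\log D)(G),\nabla)$ is exact at every point of $D$; compare \cite[II.3]{Del}. Indeed, after conjugating by a unit we may assume that $\varphi$ is a monomial in boundary coordinates. The null-homotopic operator $[\nabla,\iota_{z\partial_z}]$ then acts on coefficients as $z\partial_z+a_{v_e}$, which is invertible. So the inclusion into $\A(G)$ of the forms with compact support in $U$ is a quasi-isomorphism.

We can therefore write $\rho\theta=\theta_c+\nabla\psi$, with $\theta_c$ compactly supported and $\psi\in\A(-(n+1)D)$. The form $\theta_c$ represents $\reg(\theta)$. Since $\psi\wedge\eta$ is smooth on $X$, Stokes' theorem gives $\int\rho\theta\wedge\eta=\int\theta_c\wedge\eta$.
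\end{proof}

\subsection{Regularization of cycles}
The real vector field underlying $\xi_e$ vanishes on $D_e$, and its linearization on the normal bundle is the radial field. By \cite[Proposition 2.7]{BLM}, there is a unique tubular neighborhood embedding of the normal bundle that carries the radial field to $\xi_e$. In a chart where $\xi_e=z\partial_z$, this is the obvious embedding near the zero section.

For $e'\ne e$, the preimage of $D_{e'}$ under this embedding is closed and invariant under scaling. So it lies in the restriction of the normal bundle to $D_e\cap D_{e'}$. It is a submanifold of the same dimension that contains the zero section, so it equals that restriction.

Choose a Hermitian metric on the normal bundle. Choose a cutoff function $\lambda$ that equals $1$ near $0$, has small support, and has negative derivative wherever $0<\lambda<1$. Rotating each normal vector $w$ by the angle $2\pi s\lambda(|w|)$, for $0\le s\le1$, gives an isotopy of $X$ that preserves every component of $D$. We call it a \emph{twist} around $D_e$. Such rotations are familiar from A'Campo's description of monodromy \cite{AC}.

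Let $\cS$ be the local system of free rank one $S$-modules spanned by the branches of $\varphi^{-1}$. We regard chains as currents on $U$ with coefficients in $\cS$. Let $\tau_e$ be pushforward by the twist, with loadings continued along the isotopy. The isotopy gives a homotopy operator $\kappa_e$ with $\tau_e-1=[\partial,\kappa_e]$, and $\kappa_e\gamma$ is always supported in the support of the twist. Define
\begin{equation}\label{eq:rhoB}
\rho:=\prod_{e\in E}\frac{\tau_e-\b^{2v_e}}{1-\b^{2v_e}}=\prod_{e\in E}\left(1-\frac{[\partial,\kappa_e]}{\b^{2v_e}-1}\right).
\end{equation}
As before, $\rho=1-[\partial,H]$. The operator $H$ preserves compactness of supports.

\begin{proposition}\label{prop:regB}
For every current $\gamma$, the current $\rho\gamma$ has compact support in $U$. If $\gamma,\zeta$ are admissible cycles and \eqref{eq:nonres} holds, then $\Bip{\gamma,\zeta}=(-1)^d\rho\gamma\cdot\zeta$.
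\end{proposition}
\begin{proof}
Near $D_e$ the twist is a full turn, so there $\tau_e$ is multiplication by $\b^{2v_e}$. The factor indexed by $e$ thus makes any current vanish near $D_e$. The other factors preserve this property, because twists are diffeomorphisms of $X$ that preserve $D_e$. So $\rho\gamma$ has compact support. If $\gamma$ is a cycle, then $\rho\gamma$ is homologous to it and represents $\reg(\gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose closed neighborhoods $O_e$ of the $D_e$ such that $O_I:=\bigcap_{e\in I}O_e$ is empty unless $I\in\Delta$. Call a form $\psi$ with coefficients in the fraction field of $R$ \emph{adapted} if it is a finite sum $\sum_jr_j\psi_j$, where $\psi_j$ has coefficients in $R$, its support lies in $O_{I_j}$ for some $I_j\in\Delta$, and $r_j\in R_{C_{I_j}}$. Define adapted currents in the same way, using $\cS$ and $S_{C_{I_j}}$. For adapted $\psi$, put
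$$
\ex(\psi):=\sum_j\ex_{C_{I_j}}(r_j)\,\psi_j .
$$
This is a form or current with coefficients in the module of densities.

Near a point $x\in X$, only the terms with $I_j\subset I(x):=\{e\mid x\in O_e\}$ are nonzero, and $I(x)\in\Delta$. So near $x$, we obtain $\ex(\psi)$ by applying the single module homomorphism $\ex_{C_{I(x)}}$ to the coefficients of $\psi$. It follows that $\ex(\psi)$ does not depend on the presentation of $\psi$. It also follows that $\ex$ commutes with $\nabla$ and $\partial$, does not enlarge supports, and preserves membership in $\A(G)$. The Laplace transform of $\ex(\psi)$ is $\psi$.

Fix a Riemannian metric on $X$, and choose $\varepsilon>0$ so that $O_e$ contains the $(|E|+2)\varepsilon$-neighborhood of $D_e$ for every $e$. From now on, we take Euler fields and twists supported within distance $\varepsilon$ of their divisors, and we take twists that move points by less than $\varepsilon$. Multiply out $\rho$ and $H$. A term that involves the indices $e\in I$ takes values supported in $O_I$, and its denominator involves only the vectors $v_e$ with $e\in I$. Hence $\rho\theta$, $H\theta$, $\rho\gamma$ and $H\gamma$ are adapted. Taking $n$ so large that $\theta,\eta\in\A(nD)$, we define
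\begin{equation}\label{eq:densities}
\mu_{\theta,\eta}:=\frac1{(2\pi i)^d}\int_X\ex(\rho\theta)\wedge\eta,\qquad c_{\gamma,\zeta}:=\ex(\rho\gamma)\cdot\zeta .
\end{equation}
The first integrand is a smooth form on $X$ with values in a finite-dimensional space of densities. The second expression is the intersection product of a compact cycle and a locally finite cycle, with local coefficients.

By construction, these densities lie in $\sum_{I\in\Delta}\ex_{C_I}(R_{C_I})$ and $\sum_{I\in\Delta}\ex_{C_I}(S_{C_I})$ respectively. Lemma~\ref{lem:cones} then gives the claims about supports. Propositions~\ref{prop:regdR} and~\ref{prop:regB} give the two Laplace transform identities under \eqref{eq:nonres}.

\smallskip
\noindent\emph{Independence of choices.}
Let $\pi:X'\to X$ be a morphism of compactifications. Construct operators $\rho'$ and $H'$ on $X'$, using an integer $n'$ with $n\pi^*D\le n'D'$. If $D'_{e'}$ is a component of $D'$ and $I=\{e\mid\pi(D'_{e'})\subset D_e\}$, then $v_{e'}\in C_I$. Take the supports and displacements of the operators on $X'$ sufficiently small. Then $\rho'\theta$, $H'\rho\theta$ and $\rho'H\theta$ are adapted with respect to $X$ and the $O_e$. The expansions of $\rho'\theta$ formed on $X$ and on $X'$ agree, because expansion is compatible with inclusion of cones. Computing $\rho'\rho\theta$ in two ways gives
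$$
\ex(\rho\theta)-\ex(\rho'\theta)=\nabla\ex\bigl(H'\rho\theta-\rho'H\theta\bigr).
$$
On $X'$ we have $H'\rho\theta\in\A(-(n+1)\pi^*D)$ and $\rho'H\theta\in\A(-(n'+1)D')$. The wedge product of either form with $\eta$ lies in $\A(-D')$. By Stokes' theorem, $\rho$ and $\rho'$ give the same $\mu_{\theta,\eta}$.

The same identity holds with $\gamma$ and $\partial$ in place of $\theta$ and $\nabla$. There $H'\rho\gamma-\rho'H\gamma$ has compact support, so $\rho$ and $\rho'$ give the same $c_{\gamma,\zeta}$. Any two sets of choices can be compared in this way with a third, so the densities are independent of all choices.

Bilinearity is clear. If $\theta=\nabla\psi$ with $\psi\in\A(nD)\otimes R$, then $\ex(\rho\theta)=\nabla\ex(\rho\psi)$, and $\mu_{\theta,\eta}=0$ by Stokes' theorem. The same theorem applies when $\eta$ is exact. Likewise $c_{\gamma,\zeta}=0$ if $\gamma$ or $\zeta$ is a boundary.

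\smallskip
\noindent\emph{The range of parameters.}
Let $U_0\subset U$ be a compact triangulated manifold with boundary whose complement is a collar. A parameter is regular exactly when the finite cochain complex $C^\bullet(\partial U_0,L_\a)$ is acyclic. Its differentials are holomorphic in $\a$. So near a regular parameter it has a contracting homotopy that is holomorphic in $\a$, and this homotopy computes $\reg$ on cochains. Admissible classes are represented by simplicial cocycles holomorphic in $\a$, by integration or by Poincar\'e duality. Hence both pairings are holomorphic on the open set of regular parameters. The parameters satisfying \eqref{eq:nonres} are dense. So the Laplace transforms have no pole at a regular parameter, and the identities hold there. \qed

\begin{lemma}\label{lem:span}
Admissible classes span $H^d(U,L_{\pm\a})$ and $H_d^{\rm lf}(U,L_{\pm\a})$ for generic $\a$. If $U=V$, they do so for every $\a$.
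\end{lemma}
\begin{proof}
The complexes $\A(0)\otimes R$ and $C^\bullet(U_0,\cS)$ are bounded complexes of free modules with finitely generated cohomology. Their cohomology therefore commutes with specialization at generic $\a$, where both compute $H^\bullet(U,L_\a)$. Poincar\'e duality identifies $H^d(U,\cS)$ with $H_d^{\rm lf}(U,\cS)$. This proves the first claim.

If $U=V$, then $U$ is affine, and algebraic $d$-forms span $H^d(U,L_\a)$ for every $\a$ by \cite[II.6.2]{Del}. Also $U$ has the homotopy type of a complex of dimension at most $d$, so $H^d(U,\cS)\to H^d(U,L_\a)$ is surjective. The same arguments apply to $-\a$.
\end{proof}

\section{Proof of the Betti homology formula}
We prove Theorem~\ref{thm:Betti}, with $X$ as in Section~\ref{ssec:real}. By Lemma~\ref{lem:cones} and Proposition~\ref{prop:model}, it remains to show that $c_{P,Q}(v)$ equals the right side of \eqref{eq:chi}. As in \cite{KY} and \cite[Section 14]{Lam}, we push one chamber into the complex domain along a vector field. Our faces need not be contractible, so we use the Poincar\'e--Hopf theorem in place of barycenters.

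\begin{lemma}\label{lem:field}
There is a smooth real logarithmic vector field $Y$ on $X(\R)$ with finitely many zeros and the following properties.
\begin{enumerate}
\item At each zero $q$ there are real boundary coordinates $z'=(z_1,\ldots,z_l)$, $z''=(z_{l+1},\ldots,z_d)$ in which $Y$ is the linear field $(-z',A_qz'')$, with $A_q$ invertible.
\item For each component $F$ of each $D_I^\circ(\R)$, we have $\sum_{q\in F}\sgn\det A_q=\chi(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put metrics on the line bundles $\mathcal O(D_e)$. For a logarithmic field $Y$, the function $Y\log\|s_e\|$ extends smoothly across $D_e(\R)$. We require it to be negative on $D_e(\R)$ for every $e$. This condition is open and convex, and $-\sum_{j\le l}z_j\partial_j$ satisfies it near the center of a chart. So it can be met globally. By transversality, we may also require that the restriction of $Y$ to each stratum have nondegenerate zeros.

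Near $D_e(\R)$, all zeros of $Y$ lie on $D_e$. It follows that the zeros are isolated, and hence finite in number. For small $r>0$, the set $F\cap\{\|s_e\|\ge r\text{ for }e\notin I\}$ is a compact manifold with corners. It is a deformation retract of $F$, it contains all the zeros in $F$, and $Y$ points outward along its boundary. The Poincar\'e--Hopf theorem gives (2), where $A_q$ is the derivative of $Y|_F$ at $q$.

Near $q$, the coefficients of $z_j\partial_j$ in $Y$ are negative for $j\le l$. Use a cutoff in a small ball to interpolate between $Y$ and $(-z',A_qz'')$. A zero of the new field in this ball must have $z'=0$, and there the field equals $A_qz''+O(|z''|^2)$. So no new zero appears, and (1) holds.
\end{proof}

Extend $iY$ to a smooth section of $T_X(-\log D)$ on $X$, given near each zero by the same linear formula. Its flow $\Psi_s$ preserves $U$, and near a zero $q$ we have
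$$
\Psi_s(z',z'')=(e^{-is}z',\,e^{isA_q}z'').
$$
Away from the zeros, $iY$ is nowhere tangent to $X(\R)$. So for small $s>0$, the compact sets $\Psi_s(X(\R))$ and $X(\R)$ meet only at the zeros of $Y$. Fix such an $s$, and replace $Q$ by the homologous cycle $\Psi_s(Q)$, continuing its loading along the flow.

Choose the twists so that near each zero they have the standard form $z_j\mapsto e^{2\pi i\lambda(|z_j|)}z_j$. Take them so small that every term of $\rho P$ meets $\Psi_s(Q)$ only inside these standard neighborhoods. Then $c_{P,Q}$ is a sum of local contributions, one for each zero $q$.

Let $q\in D_I^\circ(\R)$ be a zero. Near $q$, the loading $|f|^{\a}$ equals $\prod_{j\le l}|z_j|^{a_{v_j}}$ times the restriction of a single-valued holomorphic unit, and this unit cancels in the pairing. Both cycles are sums of products over the coordinates, with coefficients $P(o)$ and $Q(o')$. Our orientation convention makes intersection numbers multiplicative in such products. The coordinates $z''$ contribute
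$$
\R^{d-l}\cdot e^{isA_q}\R^{d-l}=\sgn\det\sin(sA_q)=\sgn\det A_q .
$$

Now consider a coordinate $z=z_j$ with $j\le l$, and put $a=a_{v_j}$ and $b=\b^{v_j}$. The factor of $P$ is the ray $\ell=o_j\R_{>0}$, loaded with $|z|^{-a}$. The factor of $\Psi_s(Q)$ is the ray $\ell'=e^{-is}o'_j\R_{>0}$, loaded with $e^{-isa}|z|^a$. Both are oriented by $\dlog z$, that is, away from the origin. In
$$
\rho\ell=\frac{\tau\ell-b^2\ell}{1-b^2},
$$
the ray $\ell$ misses $\ell'$. The curve $\tau\ell$ spirals clockwise as it moves outward, so it crosses $\ell'$ once, with positive sign. The crossing point has been rotated by the angle $\pi-s$ if $o_j'=-o_j$, and by $2\pi-s$ if $o'_j=o_j$. The product of the loadings there is $b$ or $b^2$ respectively. After expansion, this coordinate contributes the sum of $b^{k_j}$ over all $k_j\ge1$ with $(-1)^{k_j}o_j=o_j'$.

Multiplying these factors and summing over $o$ and $o'$, we find that $q$ contributes
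$$
\sgn\det A_q\sum_{\supp k=I}W_k(q)\,\delta_{v(k)}
$$
to $c_{P,Q}$. Summing over $q$ and using Lemma~\ref{lem:field}(2) gives the right side of \eqref{eq:chi}. \qed

\section{Proof of the de Rham cohomology formula}
\subsection{Algebraic forms}
Let $\theta$ and $\eta$ be algebraic $d$-forms on $U$. In boundary coordinates at a vertex $p$, a multiple of $\varphi$ equals $u\prod_jz_j^{a_{v_j}}$, where $u$ is holomorphic and $u(p)=1$. Write
$$
u\,\theta=\sum_{m\in\Z^d}\theta_mz^m\,\Theta,\qquad u^{-1}\eta=\sum_{m\in\Z^d}\eta_mz^m\,\Theta,\qquad \Theta=\dlog z_1\wedge\cdots\wedge\dlog z_d .
$$
The coefficients $\theta_m$ and $\eta_m$ lie in $R$, and the exponents are bounded below. So
$$
r_p:=\sum_{m\in\Z^d}\frac{\theta_m\,\eta_{-m}}{\prod_{j=1}^d(a_{v_j}+m_j)}
$$
is a finite sum, and it lies in $R_{C_p}$.

\begin{proposition}\label{prop:vertex}
The difference $\mu_{\theta,\eta}-\sum_p\ex_{C_p}(r_p)$ is supported on the union of the cones $C_I$ with $|I|<d$. It vanishes if $\theta$ and $\eta$ are logarithmic.
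\end{proposition}
\begin{proof}
Choose disjoint small coordinate polydisks $B_p$ around the vertices. Choose Euler fields that equal $\lambda(|z_j|)z_j\partial_j$ on $B_p$ for the $d$ divisors through $p$, and that vanish on $B_p$ for the other divisors. Make their supports so small that at most $d-1$ of them meet at any point outside the polydisks.

Outside the polydisks, each nonzero term of $\rho\theta$ involves fewer than $d$ indices $e$. This part of the integral \eqref{eq:densities} is therefore supported on the stated cones. For logarithmic forms we may take $n=0$. Each such term then contains fewer than $d$ operators $[\nabla,\iota_{\xi_e}]$, and each operator lowers the holomorphic degree by at most one. So the wedge product of the term with the $(d,0)$-form $\eta$ is zero.

It remains to show that $\int_{B_p}\rho\theta\wedge\eta=(2\pi i)^dr_p$. Conjugating by $u$, we may assume that $\varphi$ is a monomial. On $B_p$, the operator $\rho$ is then a tensor product of one-variable operators that commute with rotations. Integrating over the angles leaves only the products of $\theta_mz^m$ with $\eta_{-m}z^{-m}$, and these have $|m_j|\le n$ for all $j$. By our orientation convention, each resulting integral is a product of one-variable integrals.

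In one variable, with $\varphi=z^a$, we have
$$
\rho(z^m\dlog z)=z^m\dlog z-\nabla\bigl(z^m\phi(|z|)\bigr),
$$
where $\phi$ is constant near $0$ and vanishes near the boundary of the disk. Since $|m|\le n$, the left side vanishes near $0$. This forces $\phi(0)=1/(a+m)$. Hence
\[
\int\rho(z^m\dlog z)\wedge z^{-m}\dlog z=-\int d\phi\wedge\dlog z=\frac{2\pi i}{a+m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dR}}
For logarithmic forms we have $r_p=\Res_p(\theta)\Res_p(\eta)/\prod_ja_{v_j}$. The expansion of $1/\prod_ja_{v_j}$ is $\nu_p$, so (1) follows from Proposition~\ref{prop:vertex}.

For (2), note that $\Res_p\Omega_\alpha=\alpha(v_1\wedge\cdots\wedge v_d)$. So only vertices with independent vectors contribute, and for these $\nu_p=\vol_{C_p}/\ind(p)$. If $C_p$ contains a generic point $x$ of $\sigma$, then the product of the two residues at $p$ is $\ind(p)^2\alpha(\sigma)\beta(\sigma)$. Near $x$, the measure $\mu_{\Omega_\alpha,\Omega_\beta}$ is therefore $\alpha(\sigma)\beta(\sigma)\sum_{p:x\in C_p}\ind(p)$ times $\vol_\sigma$. Now apply Lemma~\ref{lem:mult}.

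For (3), we use two facts from mixed Hodge theory \cite[\S3.2]{Hodge}. First, $H^d(U,\C)$ is the sum of the space $F^d$ of logarithmic $d$-forms and the weight subspace $W_{2d-1}$. Second, $W_{2d-1}$ vanishes on the small torus around every vertex. Intersection with $P$ defines a class in $H^d(U,\C)$. Any logarithmic form congruent to $(2\pi i)^d$ times this class modulo $W_{2d-1}$ is thus a canonical form of $P$.

At a real vertex, the small torus meets each orthant once, and so $\partial_pP=\sum_oP(o)$. At a nonreal vertex, $\partial_pP=0$. Now insert \eqref{eq:chi} into the limit in (3). By Lemma~\ref{lem:cones}, the terms with $|\supp k|<d$ have total mass $O(h)$ on each compact set. At a real vertex $p$, the weight $W_k(p)$ depends only on $k$ modulo $2$. For each residue class, $h^d\sum_k\delta_{hv(k)/2}$ is a Riemann sum that converges to $\nu_p$. Finally,
$$
\sum_{k\in(\Z/2)^d}W_k(p)=\Bigl(\sum_oP(o)\Bigr)\Bigl(\sum_{o'}Q(o')\Bigr)=\partial_pP\cdot\partial_pQ .
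$$
The limit is therefore $\sum_p\partial_pP\,\partial_pQ\,\nu_p$, which equals $\mu_{\Omega_P,\Omega_Q}$ by (1). \qed

\part{Physics}

\section{Configuration space of $n$ points in $\mathbb P^{k-1}$}\label{sec:CEGM}
\subsection{Amplitudes on very affine varieties}
Let $U=V$ be smooth and let $\a$ be generic. For logarithmic forms $\theta=h\,d^dx$ and $\eta=h'\,d^dx$, Matsubara-Heo \cite[Section 2.2]{MH}, following Mizera \cite{Miz}, proved that
\begin{equation}\label{eq:CHY}
\dRip{\theta,\eta}=\sum_{x\,:\,\dlog\varphi(x)=0}\frac{h(x)\,h'(x)}{\det\bigl(-\partial_i\partial_j\log\varphi(x)\bigr)} .
\end{equation}
The sign in our normalization can be checked on $(\C\setminus\{0,1\})^d$. Thus Theorem~\ref{thm:dR}(2) evaluates this sum over the solutions of the scattering equations for any two forms $\Omega_\alpha$ and $\Omega_\beta$. No assumption on the initial degenerations is needed.

\subsection{Parke--Taylor forms}
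The space $U=X(k,n)$ is the quotient, by rescaling of the $n$ columns, of the locus in ${\rm Gr}(k,n)$ where all Pl\"ucker coordinates are nonzero. It is smooth and very affine, of dimension $d=(k-1)(n-k-1)$. The lattice $\Lambda$ consists of the rescaling-invariant Laurent monomials in the Pl\"ucker coordinates. For $w\in S_n$, put
$$
\PT_w:=\prod_{i\in\Z/n}\frac1{p_{w(i)\,w(i+1)\,\cdots\,w(i+k-1)}},
$$
where $p$ is alternating in its indices. Multiplying by the standard measure $d^{k\times n}C/\vol({\rm GL}_k\times(\C^*)^{n-1})$, with one sign fixed for all $w$, gives a $d$-form $\Omega_w$ on $U$.

The partial amplitude $m(w|w')$ is the right side of \eqref{eq:CHY} for $\theta=\Omega_w$ and $\eta=\Omega_{w'}$. Omitting the minus sign in the Hessian, as in \cite{CEGM}, multiplies it by $(-1)^d$. The chamber $P_w$ consists of the configurations represented by a matrix whose maximal minors are positive when its columns are taken in the order $w$.

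We use the following known facts. For each $w$ there are functions $y=(y_1,\ldots,y_d)$, each a character up to sign, such that:
\begin{enumerate}
\item[(a)] the map $y:U\to(\C^*)^d$ is birational and identifies $P_w$ with $\R_{>0}^d$;
\item[(b)] every character is, up to sign, a subtraction-free rational function of $y$, and tropicalizing these functions gives a bijection $\R^d\to\Sigma_w$ whose inverse is the linear map induced by $y$;
\item[(c)] $\Omega_w=\pm\dlog y_1\wedge\cdots\wedge\dlog y_d$.
\end{enumerate}
For (a) and (b), see the web parametrization in \cite{SW}. For (c), see \cite{AHL,ALS}.

\subsection{Proof of Theorem~\ref{thm:CEGM}}
Choose the fan structure so that every $\Sigma_w$ is a subfan. By (c), we have $\Omega_w=\Omega_{\alpha_w}$ with $\alpha_w=\pm y_1\wedge\cdots\wedge y_d$. Since $y$ has degree one, the pushforward formula of Sturmfels and Tevelev \cite[Theorem 1.1]{ST} gives
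$$
\sum_{\sigma\,:\,x'\in y(\sigma)}m_\sigma\,|\alpha_w(\sigma)|=1\qquad\text{for generic }x'\in\R^d .
$$
By (b), the cones of $\Sigma_w$ map injectively and already cover $\R^d$. Hence $m_\sigma=|\alpha_w(\sigma)|=1$ for $\sigma\subset\Sigma_w$, and $\alpha_w(\sigma)=0$ for every other maximal cone. Theorem~\ref{thm:dR}(2) and \eqref{eq:CHY} now give
$$
m(w|w')=\sum_{\sigma\subset\Sigma_w\cap\Sigma_{w'}}\frac{\alpha_{w'}(\sigma)}{\alpha_w(\sigma)}\,\L(\sigma),
$$
where each coefficient is $\pm1$.

Let $x$ be a generic lattice point of a cone $\sigma$ in this sum. By Lemma~\ref{lem:mult}, there is a unique vertex $p$ with $x\in C_p$. The function $\PT_{w'}/\PT_w=\Omega_{w'}/\Omega_w$ is regular at $p$, with value
$$
\Res_p\Omega_{w'}/\Res_p\Omega_w=\alpha_{w'}(\sigma)/\alpha_w(\sigma).
$$
By (a) and (b), the curve $y=t^{y(x)}$, $t>0$, lies in $P_w$ and has valuation $x$. So it tends to $p$ as $t\to0$. The real unit $\PT_{w'}/\PT_w$ has constant sign $\epsilon(w,w')$ on $P_w$. Hence every coefficient equals $\epsilon(w,w')$. \qed

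\begin{remark}
Explicitly, $\epsilon(w,w')=(-1)^j$, where $j$ is the total number of inversions, with respect to the order $w$, in the $2n$ cyclically consecutive $k$-tuples of $w$ and $w'$. For $k=2$ this is the winding number rule of \cite{MizKLT}. The sign refers to the integrands exactly as defined above. For instance, if $k=3$, $w=123456$ and $w'=123465$, then $\PT_{w'}/\PT_w=p_{126}p_{345}/(p_{125}p_{346})$ and $\epsilon(w,w')=1$. This amplitude and several others are printed with the opposite overall sign in \cite[Section 2.2]{CEGM}.
\end{remark}

\end{document}
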